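\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PE}{\mathcal{PE}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trs}{Tr_s}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
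\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Asymptotic torsion via stationary phase]{Full asymptotics of analytic torsions for compact locally symmetric orbifolds via stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.~Liu's theorem on the full asymptotics of the Ray--Singer torsion of a compact locally symmetric orbifold, including his localization formula for the elliptic terms. Regular orbital integrals are computed by parabolic descent and Hodge theory on a sphere. The elliptic ones follow by applying stationary phase to the invariant quadratic form. The proof uses neither Bismut's formula for orbital integrals nor the Plancherel theorem.
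\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a compact Riemannian orbifold $Z$ of dimension $m$ and an acyclic flat vector bundle $F\to Z$ with a Hermitian metric. Write $\D^{Z,F,2}$ for the Hodge Laplacian on $F$-valued forms, and $\mathsf N$ for multiplication by the degree. The Ray--Singer analytic torsion is
\[
\mathcal T(Z,F)=\vartheta'(0),\qquad \vartheta(s)=-\Trs\big[\mathsf N\,(\D^{Z,F,2})^{-s}\big].
\]
Suppose that $Z$ is locally symmetric and that $F$ moves along a ray of highest weights. The asymptotics of $\mathcal T(Z,F)$ were found by M\"uller \cite{Mu} for hyperbolic $3$-manifolds, by Bismut--Ma--Zhang \cite{BMZ} and M\"uller--Pfaff \cite{MP} for general manifolds, by Fedosova \cite{F1} for hyperbolic orbifolds, and by Liu \cite{Liu} for general orbifolds. Our aim is a shorter and more elementary proof of Liu's results, which we now recall.

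We fix a connected linear reductive group $G$ with compact center, a Cartan involution $\theta$, and the decomposition $\g=\pp\oplus\kk$. A $G$- and $\theta$-invariant symmetric form $B$, positive definite on $\pp$ and negative definite on $\kk$, gives the metric of $X=G/K$. Take a maximal torus $T\subset K$ and let $\kb$ be the centralizer of $\kt$ in $\pp$. \emph{We assume throughout that $\delta(G):=\dim\kb=1$.}

Let $R$ and $W$ be the root system and the Weyl group of $\g_\C$ for the Cartan subalgebra $\kh=\kb\oplus\kt$. Choose positive roots $R^+$, with half sum $\rho$, and let $\varepsilon$ be the sign character of $W$. Our weights are real on $\kb\oplus i\kt$; they are $2\pi i$ times those of \cite{Liu}. Fix dominant weights $\lambda,\lambda_0$ of the compact form $U$ of $G$. We suppose that $\lambda$ is \emph{nondegenerate}: the representation of $G$ with highest weight $\lambda$ is not isomorphic to its twist by $\theta$. For $d\in\mathbb N$, let $E_d$ be the representation with highest weight $d\lambda+\lambda_0$, with a $U$-invariant metric. It defines a flat Hermitian bundle $F_d=G\times_KE_d$ on $X$, and on $Z=\Gamma\backslash X$ for any cocompact discrete subgroup $\Gamma\subset G$. Denote by $E[\Gamma]$ the set of elliptic conjugacy classes of $\Gamma$.

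A \emph{nice exponential polynomial} is a finite linear combination of functions $d^je^{2\pi iqd}$ with $j\in\mathbb N$, $q\in\mathbb Q$.

\begin{theorem}[{\cite[Theorem 1.0.1]{Liu}}]\label{thm:A}
There are $c>0$, a real polynomial $P$, and nice exponential polynomials $PE^{[\gamma]}$ such that, as $d\to+\infty$,
\[
\mathcal T(Z,F_d)=P(d)+\sum_{[\gamma]\in E[\Gamma]\setminus\{1\}}PE^{[\gamma]}(d)+O(e^{-cd}).
\]
Their degrees can be computed from $\lambda$ and $\lambda_0$.
\end{theorem}

The refined statement needs more notation. For elliptic $\gamma\in G$, let $Z(\gamma)$ be its centralizer and $X(\gamma)$ its fixed point set. Let $\cE_{X,\gamma}(F,t)$ be the orbital integral at $\gamma$ of the supertrace of the kernel of $(\mathsf N-\frac m2)\exp(-t\D^{X,F,2}/2)$; see Section~\ref{s:prel}. Using meromorphic continuation, put
\[
\mathcal{ME}_{X,\gamma}(F,s)=-\frac1{\Gamma(s)}\int_0^\infty\cE_{X,\gamma}(F,t)\,t^{s-1}dt,\qquad
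\PE_{X,\gamma}(F)=\partial_s\mathcal{ME}_{X,\gamma}(F,0).
\]
For $\gamma=1$ we write $\cI_X(F,t)$ and $\PI_X(F)$. For elliptic $\gamma\in\Gamma$, let $S(\gamma)$ be the kernel of the action of $\Gamma\cap Z(\gamma)$ on $X(\gamma)$, and set
\[
v_\gamma=\Vol\big(\Gamma\cap Z(\gamma)\backslash X(\gamma)\big)/|S(\gamma)|.
\]

Every elliptic element is conjugate to some $k\in T$. The group $G_k=Z(k)^0$ has Cartan subalgebra $\kh$ and roots $R_k=\{\alpha\in R:e^\alpha(k)=1\}$. Let $W_k$ be its Weyl group, let $R_k^+=R_k\cap R^+$, and let $\rho_k$ be the half sum of $R_k^+$. Put $W^1(k)=\{\sigma\in W:\sigma^{-1}R_k^+\subset R^+\}$. For $w\in W$ and a highest weight $\Lambda$, set
\begin{equation}\label{e:phi}
\varphi_k(w,\Lambda)=\varepsilon(w)\,
\frac{e^{w(\Lambda+\rho)-\rho}(k)}{\prod_{\alpha\in R^+\setminus R_k}(1-e^{-\alpha}(k))}.
\end{equation}
Multiplying numerator and denominator by $e^{2\rho}(k)$ gives the coefficient $\varphi^U_k$ of \cite{Liu}. For $\sigma\in W^1(k)$, the weight $\sigma(\Lambda+\rho)-\rho_k$ is dominant for a finite cover of the compact form of $G_k$. It thus defines a representation of a finite linear cover $\widetilde G_k$ of $G_k$, and a flat Hermitian bundle $F^k_\sigma$ on $X(k)$. For $\Lambda=d\lambda+\lambda_0$ we call this bundle $F^k_{\sigma,d}$.

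\begin{theorem}[{\cite[Theorem 1.0.2]{Liu}}]\label{thm:B}
\textup{(1)} For large $d$, $\PI_X(F_d)$ is a real polynomial in $d$, and $\PE_{X,\gamma}(F_d)$ is a nice exponential polynomial for each $[\gamma]\in E[\Gamma]$. For some $c>0$,
\begin{equation}\label{e:main}
\mathcal T(Z,F_d)=\frac{\Vol(Z)}{|S(1)|}\PI_X(F_d)+\sum_{[\gamma]\in E[\Gamma]\setminus\{1\}}v_\gamma\,\PE_{X,\gamma}(F_d)+O(e^{-cd}).
\end{equation}
\textup{(2)} The $G$-conjugacy class of $\gamma$ determines $\PE_{X,\gamma}(F_d)$. If this class contains $k\in T$, then for large $d$,
\begin{equation}\label{e:locP}
\PE_{X,\gamma}(F_d)=\sum_{\sigma\in W^1(k)}\varphi_k(\sigma,d\lambda+\lambda_0)\,\PI_{X(k)}(F^k_{\sigma,d}).
\end{equation}
\end{theorem}

Both theorems will come from one formula. Identify $\kh_\C$ with its dual by $B$, write $\langle\cdot,\cdot\rangle$ for the resulting bilinear form, and fix a unit vector $a_1\in\kb$. For a weight $\nu$ and $z\in\C$, put
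\[
b(\nu)=\nu(a_1),\qquad \nu[z]=\nu+(z-b(\nu))a_1,\qquad \varpi_k=\prod_{\alpha\in R_k^+}\langle\alpha,\cdot\rangle .
\]
Thus $\nu[z]$ is $\nu$ with its $\kb$-coordinate replaced by $z$.

\begin{theorem}\label{thm:C}
Let $F=G\times_KE$, where $E$ has highest weight $\Lambda$, and put $\mu=\Lambda+\rho$. For $k\in T$ and $t>0$,
\begin{equation}\label{e:heat}
\cE_{X,k}(F,t)=-\frac{c_k}{2\pi}\sum_{w\in W}\varphi_k(w,\Lambda)\int_\R\varpi_k\big((w\mu)[i\xi]\big)\,e^{-t(\xi^2+b(w\mu)^2)/2}\,d\xi,
\end{equation}
where $c_k\neq0$ depends only on $\g_k$ and the restrictions of $\theta$ and $B$ to it. Consequently,
\begin{equation}\label{e:loc}
\cE_{X,k}(F,t)=\sum_{\sigma\in W^1(k)}\varphi_k(\sigma,\Lambda)\,\cI_{X(k)}(F^k_\sigma,t).
\end{equation}
\end{theorem}

Identity \eqref{e:loc} is \cite[Theorem 1.0.3]{Liu}. Liu starts from Bismut's formula \cite[Theorem 6.1.1]{B}, the main result of a monograph on the hypoelliptic Laplacian. He evaluates it with a generalized Kirillov formula and with characteristic forms on an auxiliary Hermitian symmetric space, following Shen \cite{S} and Shen--Yu \cite{SY}. The earlier special cases in \cite{MP,F1} rest on Harish-Chandra's Plancherel theorem. Our proof of Theorem~\ref{thm:C} uses none of these tools. It has three steps, all carried out with compactly supported kernels.
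\begin{enumerate}
\item Integration over a unipotent radical moves a regular orbital integral to a Levi subgroup. This shows that it vanishes unless the Cartan subalgebra is conjugate to $\kh$.
\item On $\kh$, what remains is the Lefschetz number of a rotation of a sphere.
\item To reach a singular $k$, we integrate against $e^{isB(Y,Y)/2}$ on $\g_k$ and let $s\to\infty$. We do this once directly and once after Weyl's integration formula.
\end{enumerate}
Compact supports also shorten the error estimate. Nonelliptic classes never enter the trace formula, so we need neither heat kernel domination nor estimates on the growth of $\Gamma$-orbits.

Several ideas here are borrowed. The descent in step (1) is Harish-Chandra's, and the cancellation behind the vanishing is due to Moscovici--Stanton \cite{MS}. Step (2) reproves the known value of the regular elliptic orbital integrals of Euler--Poincar\'e functions \cite{La,De}, in the spirit of Atiyah--Bott and McKean--Singer. Step (3) proves a special case of Harish-Chandra's limit formula \cite{HC}, which was applied to related orbital integrals in \cite{F2,BS}. Recovering a value from orbital integrals by means of functions of $B(Y,Y)$ goes back to Gelfand--Graev and Harish-Chandra. The point here is that steps (1) and (2) leave one Cartan subalgebra and no jumps, and in that case the Fresnel integral suffices. The spectral gap and the splitting of the time integral at $t=1/d$ follow \cite{BMZ,MP}; see also \cite{BV}.

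Section~\ref{s:prel} collects the standard facts we use. Section~\ref{s:reg} contains steps (1) and (2), and Section~\ref{s:loc} contains step (3) and the proof of Theorem~\ref{thm:C}. In Section~\ref{s:asy} we compute the Mellin transforms and discuss degrees. Section~\ref{s:proof} estimates the error term. The letters $c,C$ denote positive constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orbital integrals on symmetric spaces}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:asy} the center of $G$ may be noncompact, so that the results also apply to $\widetilde G_k$. Thus $G\subset\mathrm{GL}_n(\C)$ is closed, connected and stable under $\theta(g)=(g^*)^{-1}$, and $\delta(G)=1$. Finite-dimensional representations carry an \emph{admissible} metric, for which $\kk$ acts by skew-adjoint and $\pp$ by self-adjoint operators. For structure theory and Weyl's character formula we refer to \cite{Kn}.

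\subsection{Roots and measures}\label{ss:roots}

The centralizer of $\kt$ in $\g$ is $\kh$, so no root vanishes on $\kt$. Hence complex conjugation of functions on $\kh$ permutes $R$ without fixed points. It preserves $b(\alpha)$ and $R_k$. There are finitely many $G_k$-conjugacy classes of Cartan subalgebras of $\g_k$. Each class other than that of $\kh$ has a $\theta$-stable member $\kh'$ with $\dim(\kh'\cap\pp)\geq2$ \cite[\S VI.6]{Kn}.

A $W_k$-skew polynomial vanishes on the root hyperplanes, so it is divisible by $\varpi_k$. If $k=e^{y_0}$ with $y_0\in\kt$, and $\nu$ is integral on the coroots, then $w'\nu-\nu\in\mathbb ZR_k$ for $w'\in W_k$. Therefore
\begin{equation}\label{e:inv}
e^{(w'\nu)(y_0)}=e^{\nu(y_0)}\qquad(w'\in W_k).
\end{equation}

Each $\theta$-stable reductive subgroup $H\subset G$ is given the Haar measure which is the product of the Riemannian volume of $H/(H\cap K)$ and the probability measure of $H\cap K$. For semisimple $\gamma$ with $\theta$-stable $Z(\gamma)^0$, put
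\[
O_\gamma(f)=O^G_\gamma(f)=\int_{G/Z(\gamma)^0}f(g\gamma g^{-1})\,dg .
\]
This converges for $f\in C_c(G)$, since the orbit is closed. It is unchanged if $Z(\gamma)^0$ is replaced by $Z(\gamma)$, and it agrees with the normalization of \cite[\S3.3]{Liu}. It depends only on the conjugacy class of $\gamma$, and we extend it to all semisimple elements by conjugation. We call a semisimple $\gamma$ \emph{regular of type $\ka$} if its centralizer in $\g$ is a $\theta$-stable Cartan subalgebra $\kh'$ with $\kh'\cap\pp=\ka$. Let $o\in X$ be the base point.

\begin{lemma}\label{l:proper}
For $k\in T$, the set $\{gG_k:\dist(o,gkg^{-1}o)\leq r\}$ is compact in $G/G_k$ and has measure $O(e^{Cr})$.
\end{lemma}

\begin{proof}
Write $x=g^{-1}o=\exp_yv$ with $y\in X(k)$ and $v\perp X(k)$. In nonpositive curvature $\exp_y$ does not decrease distances, so $r\geq\dist(x,kx)\geq|v-kv|\geq c|v|$. Since $G_k$ is transitive on $X(k)$, the constant $c$ is independent of $y$, and $gG_k$ has a representative that moves $o$ by at most $r/c$. Finally, the volume of balls in $X$ grows at most exponentially.
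\end{proof}

\subsection{Kernels with compact support}

For an even Schwartz function $u$ and $z\geq0$, set
\[
h_u(z)=\int_\R u(s)\cos(s\sqrt z)\,ds,\qquad\text{so that}\qquad z^j|h_u(z)|\leq\|u^{(2j)}\|_{L^1}.
\]
The Gaussian $u_t(s)=(2\pi t)^{-1/2}e^{-s^2/2t}$ gives $h_{u_t}(z)=e^{-tz/2}$. Let $\PW_r$ be the space of the entire functions $h_u$ with $\supp u\subset[-r,r]$, and let $\PW=\bigcup_r\PW_r$.

We use finite propagation speed in the following form \cite{Ch,CGT}. Let $\Box$ be a Bochner Laplacian plus a smooth bounded self-adjoint potential on a complete manifold. For each smooth section $\psi$, the equation $(\partial_s^2+\Box)\psi_s=0$ has a unique smooth solution with initial data $(\psi,0)$. If $h_u\in\PW_r$, then $h_u(\Box)\psi=\int u(s)\psi_s\,ds$. This operator has a smooth kernel $h_u(\Box)(x,x')$, which vanishes for $\dist(x,x')>r$ and depends only on $\Box$ near the closed $r$-ball around $x$.

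Let $C^\g=-\sum e_i^2+\sum f_j^2$ be the Casimir element, with $(e_i)$ and $(f_j)$ orthonormal bases of $\pp$ and $\kk$. Let $\tau$ be a finite-dimensional unitary representation of $K$. Sections of $G\times_K\tau$ are functions with $\psi(gk)=\tau(k)^{-1}\psi(g)$, and $C^\g+\kappa$ acts on them as an operator of the above kind for every $\kappa\in\R$. So for $h\in\PW$,
\[
\big(h(C^\g+\kappa)\psi\big)(g)=\int_Gq(g')\psi(gg')\,dg',\qquad q(k_1gk_2)=\tau(k_1)q(g)\tau(k_2),
\]
with $q$ smooth and compactly supported. For $x=go$ we have $\Tr q(g^{-1}\gamma g)=\Tr[h(C^\g+\kappa)(x,\gamma x)\gamma]$.

Let $E$ be irreducible with highest weight $\Lambda=\mu-\rho$. Kuga's lemma \cite[\S II.2]{BW}, which does not require $\delta(G)=1$, states that on $G\times_K(\ext^p\pp^*\otimes E)$,
\begin{equation}\label{e:kuga}
\D^{X,F,2}=C^\g+|\mu|^2-|\rho|^2 .
\end{equation}
Let $q_{h,p}$ be the function $q$ attached to $h(\D^{X,F,2})$ in degree $p$, and put
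\[
f_h=\sum_p(-1)^p\Big(p-\frac m2\Big)\Tr q_{h,p}.
\]
By definition, $\cE_{X,\gamma}(F,t)=O_\gamma(f_h)$ for $h(z)=e^{-tz/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular orbital integrals when $\delta(G)=1$}\label{s:reg}

This section computes $O_\gamma(f_h)$ for regular $\gamma$ and $h\in\PW$.

\subsection{Descent to a Levi subgroup}

Let $\gamma$ be regular of type $\ka$. Let $L$ be the centralizer of $\ka$ in $G$, so that $\gamma\in L$, and put $K_L=K\cap L$. Let $\kn$ be the sum of the positive eigenspaces of a generic element of $\ad\ka$. Set $N=\exp\kn$, and let $\rho_\kn$ be the differential of the character $j(l)=|\det\Ad(l)|_\kn|^{1/2}$ of $L$. Then $G=LNK$ and $LN\cap K=K_L$. For a suitable Haar measure on $N$ we have $dg=dl\,dn\,dk$, both for $g=lnk$ and, by inversion, for $g=knl$ \cite[\S VIII.4]{Kn}.

\begin{lemma}\label{l:descent}
Let $q^G$ and $q^L$ be the kernels of $h(C^\g+\kappa)$ on $G\times_K\tau$ and of $h(C^\kl+|\rho_\kn|^2+\kappa)$ on $L\times_{K_L}\tau$. Then
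\[
O^G_\gamma(\Tr q^G)=\big|\det(1-\Ad\gamma)|_{\g/\kl}\big|^{-1/2}\,O^L_\gamma(\Tr q^L).
\]
\end{lemma}

\begin{proof}
Extend a section $\psi$ of $L\times_{K_L}\tau$ to $G$ by $\tilde\psi(nlk)=j(l)\tau(k)^{-1}\psi(l)$. Take $B$-dual bases $(X_i)$ of $\kn$ and $(Y_i)$ of $\theta\kn$. Then $\sum[X_i,Y_i]=2H$, where $H\in\kl$ is dual to $\rho_\kn$, and
\[
C^\g=C^\kl+2H-2\sum X_iY_i .
\]
Since $Y_i\tilde\psi$ is left $N$-invariant, $X_iY_i\tilde\psi$ vanishes on $L$. Also $(C^\kl+2H)(j\psi)=j\,(C^\kl+|\rho_\kn|^2)\psi$. So $\psi\mapsto\tilde\psi$ intertwines $C^\kl+|\rho_\kn|^2$ with $C^\g$. By uniqueness for the wave equation, it also intertwines the two operators in the statement. Evaluating at $1$ gives
\[
q^L(l)=j(l)\int_Nq^G(ln)\,dn .
\]
As $\Tr q^G$ is invariant under conjugation by $K$,
\[
O^G_\gamma(\Tr q^G)=\int_{L/Z(\gamma)^0}\int_N\Tr q^G(n\gamma_ln^{-1})\,dn\,dl,\qquad\gamma_l=l\gamma l^{-1}.
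\]
By induction along the central series of $N$, the map $n\mapsto\gamma_l^{-1}n\gamma_ln^{-1}$ is a diffeomorphism with Jacobian $|\det(1-\Ad\gamma^{-1})|_\kn|$. Since $\g/\kl\simeq\kn\oplus\kn^*$, this Jacobian times $j(\gamma)$ equals $|\det(1-\Ad\gamma)|_{\g/\kl}|^{1/2}$.
\end{proof}

\subsection{A fixed point formula}

For $\ka=\kb$, split $\kl=\kb\oplus\km$ orthogonally. Then $L^0=\exp(\kb)\times M$ and $L/K_L=\R\times X_M$, where $X_M$ is the symmetric space of $M$. Put $\pp_\km=\pp\cap\km$. Let $V$ be a representation of $M$ with an admissible metric, and let $\D_V^2$ be the Hodge Laplacian of the flat bundle $X_M\times V$, on which $M$ acts diagonally.

\begin{lemma}\label{l:lef}
Suppose that $k\in T$ fixes no nonzero vector of $\pp_\km$. Then for $h\in\PW_r$ and $\kappa\geq0$,
\[
\int_{X_M}\Trs\big[h(\D_V^2+\kappa)(x,kx)\,k\big]\,dx=h(\kappa)\Tr^V[k].
\]
\end{lemma}

\begin{proof}
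The hypothesis forces $\dim\pp_\km$ to be even, and the case $\pp_\km=0$ is trivial. Identify $X_M$ with $\pp_\km$ by the exponential map. Then $T$ acts linearly, and the metric dominates the Euclidean one.

Take the ball $|v|\leq r_0$, with $r_0$ large. On the collar $|v|\geq r_0-1$, use a radial cutoff to change the Riemannian metric into the cylinder metric $d|v|^2+r_0^2g_{\mathrm{sphere}}$, and the Hermitian metric into the constant one. The new metrics are $T$-invariant, and the Riemannian one still dominates the Euclidean metric. Doubling the ball gives an even-dimensional sphere $\Sigma$, with the flat bundle $\Sigma\times V$ and its Hodge Laplacian $\D_\Sigma^2$. Nonzero eigenvalues cancel in a supertrace, and the connected group $T$ acts trivially on $H^\bullet(\Sigma,\C)$. By Hodge theory,
\[
\int_\Sigma\Trs\big[h(\D_\Sigma^2+\kappa)(x,kx)\,k\big]\,dx=2\,h(\kappa)\Tr^V[k].
\]

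Folding $\Sigma$ onto the Euclidean ball does not increase lengths. So on $\Sigma$, as on $X_M$, a point $x$ with coordinate $v$ satisfies $\dist(x,kx)\geq|v-kv|\geq c|v|$, with $c$ independent of $r_0$. Both integrands therefore vanish for $|v|>r/c$. If $r_0>r/c+r+1$, finite propagation speed shows that each hemisphere contributes exactly the integral over $X_M$.
\end{proof}

\subsection{Evaluation of the regular orbital integrals}

Let $\Delta=\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2})$ be the Weyl denominator. Define a smooth function on $\kh$ by
\begin{equation}\label{e:Phi}
\Phi(Y)=-\frac1{2\pi}\sum_{w\in W}\varepsilon(w)\int_\R e^{(w\mu)[i\xi](Y)}\,h\big(\xi^2+b(w\mu)^2\big)\,d\xi .
\end{equation}

\begin{proposition}\label{p:reg}
Let $h\in\PW$.
\begin{enumerate}
\item If $\gamma$ is regular of type $\ka$ and $\dim\ka\geq2$, then $O_\gamma(f_h)=0$.
\item If $Y\in\kh$ and $\Delta(Y)\neq0$, then $\Delta(Y)\,O_{e^Y}(f_h)=\Phi(Y)$.
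\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:descent} in each degree, with $\kappa=|\mu|^2-|\rho|^2$. Its right-hand side is additive in $\tau|_{K_L}$. So we only need the restriction to $K_L$ of the virtual representation $\tau_E=\sum_p(-1)^p(p-\frac m2)\ext^p\pp^*\otimes E$, whose character at $k$ is
\[
\Tr^E[k]\cdot\frac{\partial}{\partial x}\Big|_{x=1}\Big(x^{-m/2}\det(1-x\Ad k)|_\pp\Big).
\]
For $k\in K_L$ the determinant is divisible by $(1-x)^{\dim\ka}$. This proves (1).

Now let $\ka=\kb$. The map $v\mapsto v-\theta v$ on $\kn$ gives $\pp\simeq\kb\oplus\pp_\km\oplus\kn$ as $K_L$-modules. Writing $\ext^\pm=\sum(-1)^p\ext^p$, we get
\begin{equation}\label{e:tau}
\tau_E|_{K_L}=-\ext^\pm\pp_\km^*\otimes\ext^\pm\kn^*\otimes E .
\end{equation}
Changing $R^+$ multiplies both sides of (2) by the same sign. So we may assume that $R^+$ consists of a positive system for $\km$ and the roots in $\kn$. Accordingly $\rho=\rho_\km+\rho_\kn$ and $\Delta=\Delta_\km\Delta_\kn$. The roots in $\kn$ come in complex conjugate pairs. Hence $\rho_\kn$ vanishes on $\kt$, $|\rho|^2=|\rho_\km|^2+|\rho_\kn|^2$, and $\Delta_\kn\geq0$ on $\kh$. In particular,
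\begin{equation}\label{e:Dn}
\Delta_\kn(Y)=\big|\det(1-\Ad e^Y)|_{\g/\kl}\big|^{1/2}.
\end{equation}

The character of $\ext^\pm\kn^*$ is $e^{-\rho_\kn}\Delta_\kn$. By Weyl's character formula for $G$, that of $\ext^\pm\kn^*\otimes E$ is $\Delta_\km^{-1}\sum_{w\in W}\varepsilon(w)e^{w\mu-\rho_\kn}$. Weyl's formula for $L^0$ then gives
\begin{equation}\label{e:kostant}
\ext^\pm\kn^*\otimes E=\sum_{w\in W^\km}\varepsilon(w)V_w .
\end{equation}
Here $W^\km$ is the set of $w$ for which $w\mu$ is $\km$-dominant, and $V_w$ is the irreducible $L^0$-module with highest weight $w\mu-\rho$. (This is the Euler characteristic form of Kostant's theorem \cite{Ko}.) Each $V_w$ occurs in $\ext\kn^*\otimes E$, so it has an admissible metric.

Let $a$ be the coordinate on $\kb=\R a_1$. By \eqref{e:kuga} for $M$, on the bundle over $\R\times X_M$ associated with $\ext\pp_\km^*\otimes V_w$ we have
\[
C^\kl+|\rho_\kn|^2+\kappa=-\partial_a^2+C^\km+|\mu|^2-|\rho_\km|^2=-\partial_a^2+\D_{V_w}^2+b(w\mu)^2 .
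\]
Write $Y=aa_1+y$ with $y\in\kt$. Then $e^Y$ acts on this bundle as the translation by $a$ times $e^y$, and $O^L_{e^Y}$ is an integral over $\{0\}\times X_M$. Since $\Delta(Y)\neq0$, Lemma~\ref{l:lef} applies to $e^y$. Take the Fourier transform along $\R$. Lemmas \ref{l:descent} and \ref{l:lef}, with \eqref{e:tau}--\eqref{e:kostant}, give
\[
\Delta_\kn(Y)\,O_{e^Y}(f_h)=-\frac1{2\pi}\sum_{w\in W^\km}\varepsilon(w)\Tr^{V_w}[e^y]\int_\R e^{i\xi a}\,h\big(\xi^2+b(w\mu)^2\big)\,d\xi .
\]
Finally, multiply by $\Delta_\km(Y)=\Delta_\km(y)$. We have $\Delta_\km(y)\Tr^{V_w}[e^y]=\sum_{w'}\varepsilon(w')e^{(w'w\mu)(y)}$, where $w'$ runs over the Weyl group of $\km$. The products $w'w$ run once over $W$, and $b(w'w\mu)=b(w\mu)$. This proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A localization formula for elliptic orbital integrals}\label{s:loc}

We now pass from regular elements to an arbitrary $k\in T$.

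\subsection{A limit formula by stationary phase}

Two classical formulas are needed. The first is the Fresnel asymptotic \cite[\S7.7]{Ho}. If $Q$ is a nondegenerate real quadratic form on $\R^p$ and $\psi\in C_c^\infty(\R^p)$, then
\begin{equation}\label{e:fresnel}
\lim_{s\to+\infty}s^{p/2}\int\psi\,e^{isQ/2}=c_Q\,\psi(0),\qquad c_Q\neq0 .
\end{equation}
The second is Weyl's integration formula \cite[\S2.4]{W}. For $\psi\in C_c(\g_k)$,
\begin{equation}\label{e:weyl}
\int_{\g_k}\psi=\sum_{\kh'}c_{\kh'}\int_{\kh'}\big|\det\ad(Y)|_{\g_k/\kh'}\big|\int_{G_k/\exp\kh'}\psi(\Ad(z)Y)\,dz\,dY .
\end{equation}
The sum is over $\theta$-stable representatives of the classes of Cartan subalgebras, $\kh$ being one of them, and $c_{\kh'}>0$. With our measures, the inner integrals, hence the $c_{\kh'}$, are the same for $G_k$ and for its finite covers.

If $Y\in\kh'$ is small and regular in $\g_k$, then $ke^Y$ is regular of type $\kh'\cap\pp$. Let $\partial(\varpi_k)$ be the constant coefficient operator on $\kh$ with $\partial(\varpi_k)e^\nu=\varpi_k(\nu)e^\nu$.

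\begin{proposition}\label{p:limit}
Let $f\in C_c^\infty(G)$, and let $\Psi$ be smooth near $0\in\kh$. Suppose that, for small regular $Y$,
\[
O_{ke^Y}(f)=0\quad(Y\in\kh',\ \kh'\neq\kh),\qquad\varpi_k(Y)\,O_{ke^Y}(f)=\Psi(Y)\quad(Y\in\kh).
\]
Then $O_k(f)=c_k\,(\partial(\varpi_k)\Psi)(0)$, where $c_k\neq0$ depends only on $(\g_k,\theta,B)$.
\end{proposition}

\begin{proof}
We first transfer $f$ to $\g_k$. Fix a small $\epsilon>0$. A bump function of the coefficients of the characteristic polynomial gives a smooth $G_k$-invariant function $\chi$ on $\g_k$, equal to $1$ near $0$, and supported in matrices whose eigenvalues have modulus at most $\epsilon$. Each $\kh'$ consists of normal matrices, so $\chi|_{\kh'}$ is supported near $0$.

As $\zeta$ runs over the eigenvalues of $k$, the compact sets $D_\zeta=\{\zeta e^z:|z|\leq\epsilon\}$ are disjoint. Define a holomorphic function $\Log$ near their union by $\Log(\zeta e^z)=z$. If $x=gke^Yg^{-1}$ with $Y\in\supp\chi$, the holomorphic functional calculus gives
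\[
\Ad(g)Y=\Log x,\qquad gkg^{-1}=x\,e^{-\Log x}.
\]
By Cauchy's formula, $\Log$ is continuous on the closed set of matrices with spectrum in $\bigcup D_\zeta$. So if $x\in\supp f$, then $\Ad(g)Y$ and $gkg^{-1}$ stay in fixed compact sets. By Lemma~\ref{l:proper}, $gG_k$ stays in a compact set $\Omega\subset G/G_k$. Choose $\beta\in C_c(G)$ with $\int_{G_k}\beta(gz)\,dz=1$ for $gG_k\in\Omega$, and put
\[
\psi(Y)=\chi(Y)\int_G\beta(g)f(gke^Yg^{-1})\,dg .
\]
Then $\psi\in C_c^\infty(\g_k)$. By Fubini's theorem, $\psi(0)=O_k(f)$, and the inner integral in \eqref{e:weyl} equals $\chi(Y)\,O_{ke^Y}(f)$.

Put $e_s(Y)=e^{isB(Y,Y)/2}$ and $r=|R_k^+|$. Conjugation permutes $R_k$, so $|\varpi_k|^2=\pm\varpi_k^2$ on $\kh$, with a constant sign. As $e_s$ is invariant, \eqref{e:weyl} and the hypotheses give
\[
\int_{\g_k}\psi\,e_s=\pm c_\kh\int_\kh\chi\,\Psi\,\varpi_k\,e_s .
\]
On $\kh$, the function $e_s^{-1}\partial(\varpi_k)e_s$ is a $W_k$-skew polynomial with leading term $(is)^r\varpi_k$. Being divisible by $\varpi_k$, it equals this term. Integrating by parts, we find
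\[
\int_{\g_k}\psi\,e_s=\pm c_\kh\,(i/s)^r\int_\kh\partial(\varpi_k)(\chi\Psi)\;e_s .
\]
Since $\dim\g_k=\dim\kh+2r$, the proposition follows by applying \eqref{e:fresnel} to both sides.
\end{proof}

\subsection{A proof of Theorem \ref{thm:C}}

Write $k=e^{y_0}$ with $y_0\in\kt$, and let $h\in\PW$. By Proposition~\ref{p:reg}, Proposition~\ref{p:limit} applies to $f_h$ with
\[
\Psi(Y)=J(Y)\,\Phi(y_0+Y),\qquad J(Y)=\varpi_k(Y)/\Delta(y_0+Y).
\]
The product formula $\Delta=e^\rho\prod_{\alpha\in R^+}(1-e^{-\alpha})$ shows that $J$ is holomorphic near $0\in\kh_\C$, with
\[
J(0)^{-1}=e^{\rho(y_0)}\prod_{\alpha\in R^+\setminus R_k}\big(1-e^{-\alpha}(k)\big).
\]
The formula $\Delta=\sum\varepsilon(w)e^{w\rho}$ and \eqref{e:inv} show that $J$ is $W_k$-invariant.

The value of $\partial(\varpi_k)$ at $0$ depends only on the term of degree $|R_k^+|$ in the $W_k$-skew part of a Taylor series. A skew series has no terms of lower degree. So the invariant factor $J$ may be replaced by $J(0)$. Differentiating \eqref{e:Phi}, we obtain
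\begin{equation}\label{e:general}
O_k(f_h)=-\frac{c_k}{2\pi}\sum_{w\in W}\varphi_k(w,\Lambda)\int_\R\varpi_k\big((w\mu)[i\xi]\big)\,h\big(\xi^2+b(w\mu)^2\big)\,d\xi .
\end{equation}

Now fix $t>0$. An even partition of unity splits $u_t$ into pieces supported in $n-2\leq|s|\leq n$, $n\geq1$, whose derivatives of each fixed order are $O(e^{-cn^2})$. Thus $e^{-tz/2}=\sum_nh_n(z)$, with $h_n\in\PW_n$ and $\sup_{z\geq0}(1+z)^j|h_n(z)|=O(e^{-cn^2})$ for each $j$. The spectral theorem and elliptic estimates on the homogeneous space $X$ give $\sup|f_{h_n}|=O(e^{-cn^2})$. By Lemma~\ref{l:proper}, $O_k(|f_{h_n}|)=O(e^{Cn-cn^2})$. So we may sum \eqref{e:general} over $n$, which proves \eqref{e:heat}.

Each $w\in W$ is uniquely $w'\sigma$ with $w'\in W_k$ and $\sigma\in W^1(k)$. By \eqref{e:inv}, $\varphi_k(w'\sigma,\Lambda)=\varepsilon(w')\varphi_k(\sigma,\Lambda)$. The coefficient of $\varphi_k(\sigma,\Lambda)$ in \eqref{e:heat} is therefore
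\[
-\frac{c_k}{2\pi}\sum_{w'\in W_k}\varepsilon(w')\int_\R\varpi_k\big((w'\sigma\mu)[i\xi]\big)\,e^{-t(\xi^2+b(w'\sigma\mu)^2)/2}\,d\xi .
\]
This is the right-hand side of \eqref{e:heat} for the group $\widetilde G_k$, its identity element, and the highest weight $\sigma\mu-\rho_k$. The constant is the same, since it depends only on $(\g_k,\theta,B)$. Hence the coefficient is $\cI_{X(k)}(F^k_\sigma,t)$, and \eqref{e:loc} follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Full asymptotics of elliptic orbital integrals}\label{s:asy}

From now on $\mu=\mu_d=d\lambda+\lambda_0+\rho$. We use nondegeneracy only through the condition
\begin{equation}\label{e:nondeg}
b(w\lambda)\neq0\qquad\text{for all }w\in W .
\end{equation}
Indeed, if $b(w\lambda)=0$, then $\theta$ fixes $w\lambda$. The representation with highest weight $\lambda$ then shares an extremal weight with its twist, so the two are isomorphic. Note that \eqref{e:nondeg} passes from $(G,\lambda)$ to $(\widetilde G_k,\sigma\lambda)$.

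\subsection{Mellin transforms}

\begin{proposition}\label{p:mellin}
Let $k\in T$ and let $d$ be large. Then $\mathcal{ME}_{X,k}(F_d,s)$ extends meromorphically to $\C$ and vanishes at $s=0$. Moreover,
\begin{equation}\label{e:PE}
\PE_{X,k}(F_d)=\sum_{w\in W}\varphi_k(w,\lambda_0)\,\big(e^{w\lambda}(k)\big)^d\,Q_{k,w}(d\lambda+\lambda_0+\rho),
\end{equation}
where $Q_{k,w}$ is the homogeneous polynomial of degree $|R_k^+|+1$ given by
\[
Q_{k,w}(\nu)=-\frac{c_k}2\,\operatorname{sign}\big(b(w\lambda)\big)\int_{-b(w\nu)}^{b(w\nu)}\varpi_k\big((w\nu)[x]\big)\,dx .
\]
\end{proposition}

\begin{proof}
For real $b\neq0$ and $\operatorname{Re}s>j+\frac12$,
\begin{multline*}
-\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\int_\R(i\xi)^{2j}e^{-t(\xi^2+b^2)/2}\,d\xi\,dt\\
=(-1)^{j+1}2^s\,\frac{\Gamma(j+\frac12)\Gamma(s-j-\frac12)}{\Gamma(s)}\,|b|^{2j+1-2s}.
\end{multline*}
The right-hand side vanishes at $s=0$. By the reflection formula, its derivative there is $2\pi|b|^{2j+1}/(2j+1)=\pi\int_{-|b|}^{|b|}x^{2j}dx$. For odd powers, the integrals in $\xi$ and in $x$ both vanish. Apply this to \eqref{e:heat}, noting that $b(w\mu_d)$ has the sign of $b(w\lambda)\neq0$ for large $d$.
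\end{proof}

If $k$ has finite order, the numbers $e^{w\lambda}(k)$ are roots of unity, so \eqref{e:PE} is a nice exponential polynomial. For $k=1$ it is a polynomial. It is then real, because a self-adjoint kernel has real trace on the diagonal. Taking Mellin transforms in \eqref{e:loc} gives \eqref{e:locP}.

\subsection{Degrees}\label{ss:deg}

Formula \eqref{e:PE} gives every coefficient in terms of $\lambda$, $\lambda_0$ and the roots, up to the common nonzero factor $c_k$. It therefore determines the degrees. One can also factor out the dimension.

\begin{proposition}\label{p:deg}
There is a constant $C_\lambda$, independent of $\lambda_0$, such that
\[
\PI_X(F_d)=C_\lambda\,d\dim E_d+O(\dim E_d).
\]
The degree of $\PE_{X,k}(F_d)$ is at most $1+\max_{\sigma\in W^1(k)}\#\{\alpha\in R_k^+:\langle\alpha,\sigma\lambda\rangle\neq0\}$.
\end{proposition}

\begin{proof}
We have $\PI_X(F_d)=Q(\mu_d)$ with $Q=\sum\varepsilon(w)Q_{1,w}$. The polynomial $Q$ is odd under every root reflection that fixes $\lambda$. So it is divisible by the product $\Pi$ of the positive roots orthogonal to $\lambda$. By Weyl's dimension formula, $\dim E_d=\varpi_1(\mu_d)/\varpi_1(\rho)$. The quotient $Q/\varpi_1=(Q/\Pi)/(\varpi_1/\Pi)$ is smooth near $\lambda$ and homogeneous of degree $1$. This proves the first claim, with $C_\lambda=\varpi_1(\rho)\,(Q/\varpi_1)(\lambda)$. The second follows from \eqref{e:locP} and the first claim for $\widetilde G_k$.
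\end{proof}

\begin{remark}
For $G$ semisimple of noncompact type and $\lambda_0=0$, M\"uller and Pfaff showed that $C_\lambda\neq0$ \cite[Proposition 1.3]{MP}. For such $G$, Proposition~\ref{p:deg} then gives $\deg P=1+\deg\dim E_d$ for every $\lambda_0$. We do not use this fact.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:proof}

Elliptic elements of $\Gamma$ have finite order. By Section~\ref{s:asy}, only \eqref{e:main} remains to be proved. In this section $d$ is large, and constants do not depend on $d$.

\subsection{A lower bound for the Hodge Laplacian}

The $F_d$-valued forms on $Z$ are the $K$-invariant elements of $C^\infty(\Gamma\backslash G)\otimes\ext\pp^*\otimes E_d$. On the compact manifold $\Gamma\backslash G$, the operators $\cL_\pp=-\sum e_i^2$ and $\cL_\kk=-\sum f_j^2$ are nonnegative, and $\cL=\cL_\pp+\cL_\kk$ is elliptic.

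\begin{lemma}\label{l:gap}
On $F_d$-valued forms, $\D^{Z,F_d,2}\geq c\,(\cL+d^2)$. In particular $F_d$ is acyclic, and $\Tr[(\D^{Z,F_d,2})^{-n_0}]\leq C\dim E_d$ for $n_0=\dim G$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the largest norm of the restrictions $(w\lambda)|_\kt$, $w\in W$. By \eqref{e:nondeg}, $\kappa<|\lambda|$. The weights of $E_d$ lie in the convex hull of $W(d\lambda+\lambda_0)$. So the $T$-weights of $\ext\pp^*\otimes E_d$ have norm at most $\kappa d+C$. On invariant elements, $\cL_\kk$ acts as the Casimir operator of $K$ on $\ext\pp^*\otimes E_d$. Hence $\cL_\kk\leq\kappa^2d^2+Cd$ there. By \eqref{e:kuga}, for $0<c<1$,
\begin{align*}
\D^{Z,F_d,2}-c\cL&=(1-c)\cL_\pp-(1+c)\cL_\kk+|\mu_d|^2-|\rho|^2\\
&\geq\big(|\lambda|^2-(1+c)\kappa^2\big)d^2-Cd .
\end{align*}
This is at least $cd^2$ if $c$ is small and $d$ is large. The trace bound follows from the min-max principle and Weyl's law for the fixed operator $\cL$.
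\end{proof}

\subsection{The error term}

Choose a compact subset of $X$ whose $\Gamma$-translates cover $X$. Only finitely many elements of $\Gamma$ move one of its points by at most $1$. Hence $E[\Gamma]$ is finite, and there is $\ell>0$ such that every nonelliptic element of $\Gamma$ moves every point of $X$ by more than $\ell$.

For a rapidly decreasing continuous function $h$ on $[0,\infty)$, put
\[
\Theta_d(h)=\Trs\Big[\Big(\mathsf N-\frac m2\Big)h(\D^{Z,F_d,2})\Big].
\]
Let $\Xi_d(h)$ be the sum over $[\gamma]\in E[\Gamma]$ of $v_\gamma$ times the right-hand side of \eqref{e:general}, with $k\in T$ conjugate to $\gamma$. We claim that
\begin{equation}\label{e:equal}
\Theta_d(h)=\Xi_d(h)\qquad\text{for }h\in\PW_\ell .
\end{equation}
Indeed, in degree $p$ the operator $h(\D^{Z,F_d,2})$ has kernel $\sum_\gamma q_{h,p}(g^{-1}\gamma g')$ on $\Gamma\backslash G$. On the diagonal only elliptic $\gamma$ contribute. Selberg's unfolding by conjugacy classes gives
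\[
\Theta_d(h)=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}f_h(g^{-1}\gamma g)\,dg=\sum_{[\gamma]\in E[\Gamma]}\Vol\big(\Gamma\cap Z(\gamma)\backslash Z(\gamma)\big)\,O_\gamma(f_h).
\]
The generic fiber of $\Gamma\cap Z(\gamma)\backslash Z(\gamma)\to\Gamma\cap Z(\gamma)\backslash X(\gamma)$ has mass $1/|S(\gamma)|$. So these volumes are the $v_\gamma$, and \eqref{e:equal} follows from \eqref{e:general}.

Next, for every $h$,
\begin{equation}\label{e:bound}
|\Theta_d(h)|+|\Xi_d(h)|\leq Cd^C\sup_{z\geq cd^2}z^{n_0}|h(z)| .
\end{equation}
For $\Theta_d$ this follows from Lemma~\ref{l:gap}. For $\Xi_d$ it holds because $b(w\mu_d)^2\geq cd^2$, the numbers $|\varphi_k(w,d\lambda+\lambda_0)|$ do not depend on $d$, and $|\varpi_k((w\mu_d)[i\xi])|\leq C(d+|\xi|)^{|R^+|}$.

Let $\mathcal R_d(t)=(\Theta_d-\Xi_d)(h_{u_t})$, where $h_{u_t}(z)=e^{-tz/2}$. By \eqref{e:bound},
\[
|\mathcal R_d(t)|\leq Cd^Ce^{-cd^2t}\qquad(t\geq1/d).
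\]
For small $t$, fix an even $\eta\in C_c^\infty(-\ell,\ell)$ equal to $1$ near $0$. By \eqref{e:equal}, we may replace $u_t$ by $(1-\eta)u_t$ in the definition of $\mathcal R_d(t)$. The derivative of order $2n_0$ of this function has $L^1$-norm $O(e^{-c/t})$. So \eqref{e:bound} gives
\[
|\mathcal R_d(t)|\leq Cd^Ce^{-c/t}\qquad(0<t\leq1/d).
\]
It follows that $\int_0^\infty\mathcal R_d(t)\,t^{s-1}dt$ is entire in $s$, and that its value at $s=0$ is $O(e^{-cd})$.

The operator $\D^{Z,F_d}$ is odd and invertible, so $\mathsf N$ may be replaced by $\mathsf N-\frac m2$ in $\vartheta(s)$. By \eqref{e:heat}, for large $\operatorname{Re}s$,
\[
2^s\vartheta(s)=\sum_{[\gamma]\in E[\Gamma]}v_\gamma\,\mathcal{ME}_{X,\gamma}(F_d,s)-\frac1{\Gamma(s)}\int_0^\infty\mathcal R_d(t)\,t^{s-1}dt .
\]
Every term on the right continues meromorphically and vanishes at $s=0$. Differentiating there gives \eqref{e:main}, and Theorem~\ref{thm:B} is proved. Theorem~\ref{thm:A} follows, with $P(d)=v_1\PI_X(F_d)$, $PE^{[\gamma]}(d)=v_\gamma\PE_{X,\gamma}(F_d)$, and the degrees as in Subsection~\ref{ss:deg}. \qed

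\end{document}
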